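# A complete, globally hyperbolic vacuum spacetime whose wave operator is not essentially self-adjoint

Claude

*Autonomous unpublished manuscript*

## Introduction

Kamiński [K] constructed a globally hyperbolic, geodesically complete metric on $\mathbb R^4$ whose wave operator is not essentially self-adjoint on $C_c^\infty$. It is a pp-wave built from the spiked potential of [RS], and it violates the null energy condition. He asked whether Einstein's equations with an energy condition would change the conclusion.

Essential self-adjointness is known under structural or asymptotic hypotheses. These cover classes of static spacetimes and their perturbations [DS, NT2, WZ], non-trapping asymptotically Minkowski spacetimes [V, NT1], and radiative spacetimes, including small vacuum perturbations of Minkowski space [JMS]. To my knowledge, [K] remains the strongest negative result, and no counterexample satisfying even the null energy condition was known.

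Kamiński's ansatz cannot give a vacuum example. Cairo [C] proved that distinguishing four-dimensional vacuum pp-waves are plane waves, and non-flat vacuum plane waves are not globally hyperbolic [P].

We answer the question with a vacuum solution.

**Theorem.** *There is a smooth Lorentzian metric $g$ on $\mathbb R^4$ such that*

1. *$\operatorname{Ric}(g)=0$;*
2. *$g$ is globally hyperbolic;*
3. *all timelike, null and spacelike geodesics are complete;*
4. *$\Box_g$ on $C_c^\infty(\mathbb R^4)\subset L^2(d\mathrm{vol}_g)$ has deficiency indices $(\infty,\infty)$.*

The example satisfies all the usual energy conditions. Conclusion 4 persists after adding a mass, a scalar curvature coupling, or a bounded real potential. Products with Euclidean space give the theorem on $\mathbb R^d$ for every $d\ge4$. This range is optimal, since for $d\le3$ a complete Ricci-flat Lorentzian metric on $\mathbb R^d$ is Minkowskian. We make no claim of asymptotic flatness or bounded curvature.

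**Method.** The metric is an Einstein–Rosen wave [ER]. We use the known principle that high-frequency gravitational waves imitate null dust [B, HL, SW], and prove the version we need. Dust can compress a scalar wave towards the axis so quickly that the wave is square integrable in spacetime. The difficulty is that this also tends to make geodesics incomplete.

Section 3 separates the wave from the geodesics. It imprints a phase $\theta$ such that $e^{i\theta}$ is close to $1$ in measure, although $|\theta'|$ is large throughout an interval. The wave is almost unaffected, while every ray from a prescribed compact set is blueshifted. Sections 4–6 iterate this construction and pass to vacuum.

## 1. Einstein–Rosen metrics

Use cylindrical coordinates $(t,r,\varphi,x_3)$ and put $u=t-r$, $v=t+r$. For real $h\in C^\infty(\mathbb R)$ vanishing on $(-\infty,0]$, define
$$
\psi=\int_0^\pi h(t+r\cos\vartheta)\,d\vartheta,\qquad
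\gamma_v=(v-u)\psi_v^2,\quad \gamma_u=-(v-u)\psi_u^2,\quad \gamma|_{r=0}=0 .
$$
Then $\psi$ solves the radial wave equation on $\mathbb R^{1+2}$, and by [ER] the metric
$$
g=-W\,du\,dv+r^2e^{-2\psi}d\varphi^2+e^{2\psi}dx_3^2,\qquad W=e^{2\gamma-2\psi},
$$
is Ricci-flat. It is smooth on $\mathbb R^4$ because $\psi$ and $\gamma/r^2$ are smooth functions of $(t,r^2)$. We have $\gamma\ge0$, and the values of $\psi,\gamma$ at $(u,v)$ depend only on $h|_{[u,v]}$.

On a causal curve $|dr|\le|dt|$. Hence on a bounded $t$-interval $r$ is bounded, and then so is the coordinate speed. Thus $t$ is a Cauchy time function, and **conclusions 1 and 2 hold for every $h$**.

A geodesic $c(s)$ has conserved quantities $L=r^2e^{-2\psi}\dot\varphi$, $k=e^{2\psi}\dot x_3$ and $m=-g(\dot c,\dot c)$. With $\xi=W\dot v/2$ and $\eta=W\dot u/2$, its equations off the axis are
$$
\dot\xi=\frac{2Z_u}{W},\qquad \dot\eta=\frac{2Z_v}{W},\qquad
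\xi\eta=Z:=e^{2\gamma}\Big(\frac{L^2}{(v-u)^2}+\frac{me^{-2\psi}+k^2e^{-4\psi}}4\Big). \tag{1}
$$

For functions $f$ on $\{u<v\}$ set
$$
q_0=\frac{e^{2\gamma}}{(v-u)^2},\qquad q=q_0-\frac1{4(v-u)^2}\in[\tfrac34q_0,q_0],\qquad Pf=f_{uv}+qf,
$$
$$
\|f\|_\gamma^2=\iint\big(e^{2\gamma}|f|^2+e^{-2\gamma}|Pf|^2\big)\,du\,dv .
$$
The *energy* and *charge* on a line $v=\mathrm{const}$ are
$$
\mathcal E=\int(|f_u|^2+q|f|^2)\,du,\qquad \mathcal Q=\operatorname{Im}\int\bar ff_u\,du .
$$
Energy on a line $u=\mathrm{const}$ is defined symmetrically. We say that $f$ has *locally finite energy* if these energies are uniformly bounded on bounded subregions, up to the axis.

**Lemma 1.** *Suppose $|\psi|\le1$. Let $f$ have locally finite energy, vanish for $u\le-2$, and satisfy $\|f\|_\gamma<\infty$. If $\mathcal Q(T_n)\ge\frac12$ for some $T_n\to\infty$, then conclusion 4 holds.*

*Proof.* For $\chi\in C_c^\infty(\mathbb R)$ put $w_\chi=r^{-1/2}fe^{i\varphi}\chi(x_3)$. The volume element is $Wr\,dt\,dr\,d\varphi\,dx_3$, and
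$$
\Box_gw_\chi=r^{-1/2}e^{i\varphi}\big(-4W^{-1}\chi Pf+e^{-2\psi}\chi''f\big).
$$
This holds across the axis in the sense of distributions, since $w_\chi\in H^1_{\rm loc}$ and the axis has codimension two. So $w_\chi$ lies in the domain of the adjoint.

The identity $\partial_v\operatorname{Im}(\bar ff_u)+\partial_u\operatorname{Im}(\bar ff_v)=2\operatorname{Im}(\bar fPf)$ gives
$$
\operatorname{Im}\langle w_\chi,\Box_gw_\chi\rangle=c\,\|\chi\|^2\lim_n\mathcal Q(T_n),\qquad c\neq0 .
$$
Hence the infinite-dimensional space $\{w_\chi\}$ meets the domain of the closure only in $0$, so one deficiency index is infinite. The two indices are equal because $\Box_g$ is real. ∎

## 2. The dust model

A *profile* is a continuous, piecewise smooth, nondecreasing function $A$. In Sections 2–4 we take
$$
\psi=0,\qquad \gamma=\gamma_A:=A(v)-A(u).
$$

An *$M$-ray* is a solution of (1) with $L=1$, $m+k^2=M$ and $\xi,\eta>0$, in a region where $|M|r^2\le\frac12$. A *ray* is a $0$-ray. Along an $M$-ray,
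$$
\xi\,du=\eta\,dv,\qquad d\log\xi=(\log Z)_u\,du,\qquad d\log\eta=(\log Z)_v\,dv .
$$
The energy $E=\xi+\eta$ satisfies $|d\log E|\le2\,dA(u)+2\,dA(v)$ and $E^2\ge1/(2r^2)$. So over compact intervals of the profile, $M$-rays stay off the axis and depend continuously on their data and on $M$.

Under the dilation $(u,v)\mapsto\lambda(u,v)$, charge is unchanged and energies are multiplied by $\lambda^{-1}$. Affine time and the first term of $\|f\|_\gamma^2$ are multiplied by $\lambda^2$. The second term and $M$ are multiplied by $\lambda^{-2}$.

For $r^{-1/2}fe^{i\varphi}$, the equation $Pf=0$ is the flat wave equation with a potential that is locally $O(1/r)$. The flat equation is well posed in the energy class for $H^1$ data on Lipschitz, weakly spacelike hypersurfaces [H]. Since the energy controls $\|f/r\|_{L^2}$, Duhamel iteration gives the same for $P$. When solving forwards from data on $v=T$ that vanish for $u\le u_0$, we take the solution vanishing for $u\le u_0$.

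Solutions satisfy, for weights $\alpha(u),\beta(v)$,
$$
\partial_v(\alpha|f_u|^2+\beta q|f|^2)+\partial_u(\beta|f_v|^2+\alpha q|f|^2)=\big((\alpha q)_u+(\beta q)_v\big)|f|^2. \tag{2}
$$
There is no flux through the axis if $\alpha=\beta$ there.

Take $\alpha=\beta=1$ and note that $q_u+q_v=2(A'(v)-A'(u))q_0$. Gronwall's inequality gives the **energy estimate** on bounded regions whose sides are null or lie on the axis:
$$
\mathcal E_{\rm final}^{1/2}\le C\big(\mathcal E_{\rm initial}^{1/2}+\|Pf\|_{L^1_vL^2_u}+\|Pf\|_{L^1_uL^2_v}\big). \tag{3}
$$
Forwards, $C$ depends only on the variation of $A$ over the range of $v$. Backwards, it depends only on the variation over the range of $u$.

**Lemma 2 (collapse).** *Let $A=-\log|t|$ on $[-1,0)$. Let $Pf=0$ for $-1\le v<0$, with $f=0$ for $u\le-\rho$, where $\rho\ge1$. Then on this region, with an absolute constant $C$,*
$$
\sup_v\int(|u||f_u|^2+|v|q|f|^2)\,du+\sup_u\int(|v||f_v|^2+|u|q|f|^2)\,dv+\iint e^{2\gamma}|f|^2\le C\rho^{11}\mathcal E(-1).
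$$

*Proof.* Use (3) up to $v=-\frac12$. Afterwards use (2) with $\beta=|v|$ and $\alpha=|u|\max(1,4|u|/3)^8$.

For $|u|\le\frac34$ the right side of (2) vanishes by homogeneity. For $|u|>\frac34$ we have $v-u\ge|u|/3$, so $(\alpha q)_u\le(-9+6)\alpha q/|u|\le-3q$, while $(\beta q)_v\le2q$. This bounds both suprema by $C\rho^9\mathcal E(-1)$. For the last term use $e^{2\gamma}\le\frac43u^2q$. ∎

Where $A=-\log|t|$, put $\zeta=\log(u/v)$. Both line integrals in Lemma 2 then take the form
$$
\int(|f_\zeta|^2+U|f|^2)\,d\zeta,\qquad U(\zeta)=\frac{e^{2\zeta}-1/4}{4\sinh^2(\zeta/2)} .
$$
Let $\mathcal H$ be the Hilbert space on $(0,\infty)$ with this squared norm. Since $U\to\infty$ at both ends, $\mathcal H$ embeds compactly in $L^2$. Charge is continuous on $\mathcal H$, and $C_c^\infty$ is dense.

A *bridge* is a profile on $(-\infty,T]$, with $T\ge-1$, that equals $-\log|t|$ for $t\le-1$. For finite-energy data $F$ of bounded support on $v=T$, let $\Psi_F$ be the backward solution on $\{v\le T\}$.

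**Lemma 3.** *The trace $\Psi_F^-$ on $v=-1$ lies in $\mathcal H$ and has the same charge as $F$. It depends continuously on $F$ when the supports lie in a fixed bounded set. On the region $-1\le v\le T$,*
$$
\sup_u\int|\partial_v\Psi_F|^2dv+\iint q|\Psi_F|^2<\infty .
$$

*Proof.* Choose $u_1\le-4T-9$ below the support of $F$. For $u\ge u_1$ use (3). For $u\le u_1$ take $\alpha=|u|$ and $\beta=8(v+2)$. Then $(\alpha q)_u\ge-4q$ and $(\beta q)_v\ge4q$.

So all weighted fluxes in $u\le u_1$ are bounded by the energy on $u=u_1$, with a constant depending only on $u_1$ and $T$. Since $q$ is bounded below there and $\alpha\to\infty$, the charge flux through $u=\mathrm{const}$ tends to zero as $u\to-\infty$. ∎

## 3. Separating rays from waves

**Proposition 4.** *Let $\mathcal O\subset\mathcal H$ be open and nonempty, let $K$ be a compact set of ray data $(u,\xi)$ on $v=-1$, and let $\Lambda>0$. There are a bridge, data $F$ on $v=T$ with $\Psi_F^-\in\mathcal O$, and $E_*>0$ such that:*

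- *$\mathcal E(F)\le E_*/\Lambda$;*
- *every ray from $K$ reaches $v=T$ with $\xi>E_*$ and $\eta<\xi/10$, at a point $u$ such that $A$ is constant near $[u,T]$.*

Fix $\mathcal O$ and $K$. A *configuration* is a bridge, constant near $T$, together with data $F$ such that $\Psi_F^-\in\mathcal O$. To obtain a first configuration, solve forwards from a compactly supported element of $\mathcal O$.

For a configuration, define the coordinate $x=X(u)\in\mathbb R$ by
$$
X'(u)=\frac{e^{2A(T)-2A(u)}}{(T-u)^2},\qquad X(u)=\frac1{T-u}\ \text{ near }T.
$$
Write $F=\Phi\circ X$. Describe the rays from $K$, at $v=T$, by $(x,p)=(X(u),\xi/X'(u))$. These pairs form a compact subset of $\mathbb R\times(0,\infty)$.

For supports in a fixed half-line $x\ge x_0$, the energy is equivalent to
$$
\|\Phi\|_*^2=\int\big((1+x^2)|\Phi'|^2+|\Phi|^2\big)dx .
$$
By Lemma 3, an arbitrarily small change in this norm gives a configuration with $\Phi\in C_c^\infty(\mathbb R)$. We make such a change before each operation below.

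### 3.1 A strong shell

Let $P_\ell$ be the Legendre polynomial of odd degree $\ell$, and put $\mu=\ell+\frac12$. Define
$$
\mathsf L_\ell\Phi(x,y)=\int_y^xP_\ell\Big(\frac{2s-x-y}{x-y}\Big)\Phi'(s)\,ds\quad(x>y),
$$
and extend it by zero to $x\le y$. This is the classical multipole solution of $f_{xy}+\ell(\ell+1)(x-y)^{-2}f=0$. It tends to $\Phi(x)$ as $y\to-\infty$, and to $\Phi(y)$ as $x\to\infty$.

The kernel is bounded by $1$ and is an eigenfunction of $-\partial_s(x-s)(s-y)\partial_s$ with eigenvalue $\ell(\ell+1)$. Integration by parts gives
$$
|\mathsf L_\ell\Phi|\le C_j\big(\langle x\rangle\langle y\rangle/\ell^2\big)^j\qquad(j=0,1,\dots). \tag{4}
$$
On bounded sets, $\partial_x\partial_y\mathsf L_\ell\Phi$ is also $O(\ell^{-\infty})$, being a Legendre coefficient of a smooth family of functions. Translation and dilation covariance give
$$
(x-y)\partial_x\mathsf L_\ell\Phi=\mathsf L_\ell(s\Phi')-y\,\mathsf L_\ell(\Phi'). \tag{5}
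$$

Take a configuration, translate $T$ to $0$, and normalize $A(0)=0$. Continue $A$ to a profile on $[0,T']$ that is constant near both endpoints. Define $Y$ by
$$
Y'(v)=e^{2A(v)}/v^2,\qquad Y(v)=-1/v\ \text{ near }0 .
$$
Let $f^\triangle$ solve $Pf=0$ on $0\le u<v\le T'$ with $f^\triangle(0,v)=\Phi(Y(v))$. Put
$$
f^\ell=f^\triangle\ \ (u\ge0),\qquad f^\ell=\mathsf L_\ell\Phi(X(u),Y(v))\ \ (u<0<v),\qquad f^\ell=\Psi_F\ \ (v\le0).
$$
Finally, let $A^\ell$ be $A$ plus a ramp that rises from $0$ to $\log\mu$ on $[0,\epsilon_\ell]$.

**Lemma 5.** *Suppose $\epsilon_\ell\to0$ fast enough, in particular $\ell^2\epsilon_\ell\to0$. Then $(A^\ell,f^\ell|_{v=T'})$ is a configuration for large $\ell$. Moreover, locally uniformly in the ray data $(x,p)$:*

*(a) if $x<Y(T')$, the ray crosses $u=\epsilon_\ell$ with $Y(v)\to x$ and $\eta/Y'(v)\to p$;*

*(b) if $x>Y(T')$, it reaches $v=T'$ with $\mu^2u\to-p^2(x-Y(T'))$ and $\xi/\mu^2\to1/p$.*

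*Proof.* Choose $c>0$ small, with $A=0$ on $[-c,c]$.

*Waves.* The function $f^\ell$ is continuous across $u=0$ and $v=0$. First replace the ramp by a jump. For $u<0<v$ we then have
$$
q=\frac{\mu^2X'Y'u^2v^2-1/4}{(v-u)^2}.
$$
The residual $Pf^\ell$ vanishes for $|u|,v\le c$, and also for $u$ below a fixed $u_0$. For $u_0\le u\le-c$ and $v$ small,
$$
q-\frac{\ell(\ell+1)X'Y'}{(X-Y)^2}=O(1+\ell^2v),
$$
so (4) gives $|Pf^\ell|\le C(1+\ell^2v)^{-2}$. Symmetrically, $|Pf^\ell|\le C(1+\ell^2|u|)^{-2}$ for $v\ge c$ and $|u|$ small. In the rest of $\{u<0<v\}$ the residual is $O(\ell^{-\infty})$. Its $L^2$ norm therefore tends to zero.

Now restore the ramp, with $\ell$ fixed. Near $(0,0)$ we have $|f^\ell|\le C_\ell v$, because $\int\Phi'=0$. So the extra residual on $\{u<0,\ 0<v<\epsilon_\ell\}$ is at most $C_\ell(1+v/(v-u)^2)$. On $\{0<u<\epsilon_\ell\}$ it is bounded, because $f^\triangle$ vanishes for small $v$. Both contributions tend to zero with $\epsilon_\ell$ in the source norms of (3).

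Compare $f^\ell$ with the exact solution having the same trace on $v=T'$. Apply (3) backwards, first on $0\le u\le\epsilon_\ell$, and then on $u_1\le u\le0$, where the constant is independent of $\ell$. For $u\le u_1$ use the estimate in the proof of Lemma 3, which is also independent of $\ell$. The two traces in $\mathcal H$ differ by $o(1)$, which proves the first assertion.

*Rays.* For fixed $\ell$ and $\epsilon_\ell\to0$, crossing the ramp in $v$ preserves $(u,\xi)$, and crossing it in $u$ preserves $(v,\eta)$. So we may again use a jump. Take $c<1/|x|$.

Until $u=-c$, the equations $dv/du=\xi^2/q_0$ and $d\log\xi/du=-2A'(u)+2/(v-u)$ give
$$
\xi\to pX'(u),\qquad \mu^2v\to p^2(X(u)-x),\qquad \eta/\mu^2\to1/p .
$$
On $-c\le u\le0\le v\le c$ we have $q_0=\mu^2/(v-u)^2$. There the following three quantities are conserved, and their limits are found at $u=-c$:
$$
(\xi+\eta)/\mu^2\to1/p,\qquad u\xi+v\eta\to-px,\qquad u^2\xi+v^2\eta\to p .
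$$
An exit through $u=0$ with $v\le c$ would force $-1/v\to x$, which is impossible. So the ray reaches $v=c$, where the conservation laws give
$$
\eta\to pY'(v),\qquad \mu^2u\to-p^2(x-Y(v)),\qquad \xi/\mu^2\to1/p .
$$
The equations $du/dv=\eta^2/q_0$ and $d\log\eta/dv=2A'(v)-2/(v-u)$ propagate these limits until $u=0$ or $v=T'$. ∎

### 3.2 Passing the axis

**Lemma 6.** *Consider profiles $A_N$ on $[0,T]$ with a common Lipschitz bound, and let $N\to\infty$.*

*(a) Suppose $S_N'>0$, and that $S_N'$, $1/S_N'$ and $\operatorname{Lip}S_N'$ are uniformly bounded. Let $a_N$ range over a compact subset of $L^2(0,T)$. If $Pf=0$ and $f(0,v)=G(v)$, with $G(0)=0$ and $G'=a_Ne^{\pm iNS_N}$, then on $v=T$*
$$
\|f_u\pm iG'\|_{L^2}\to0,\qquad \int q|f|^2du\to0 .
$$

*(b) A ray that enters through $u=0$ at $v=v_0$, in a compact subset of $(0,T)$, with $\eta=\eta_0$ large, reaches $v=T$ with $u=v_0+O(1/\eta_0)$ and $\xi=\eta_0+O(1)$.*

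*Proof.* (a) Change both null coordinates by $S_N$. The new potential is uniformly $\frac34(v-u)^{-2}+O((v-u)^{-1})$, and the phase becomes linear. By (3) and Hardy's inequality, the solution map is uniformly bounded in terms of $\|G'\|_{L^2}$. By trigonometric approximation and complex conjugation, it suffices to treat $G'=e^{i\omega v}$ with $\omega\to+\infty$.

Put $j(\rho)=\sqrt{2\pi\rho}\,J_1(\rho)$ and $f^0=\omega^{-1}e^{i\omega t}j(\omega r)$. The Bessel asymptotics give, boundedly and pointwise for $r>0$,
$$
f^0_v=ie^{i(\omega v-3\pi/4)}+o(1),\qquad f^0_u=ie^{i(\omega u+3\pi/4)}+o(1),\qquad |Pf^0|\le C|f^0|/r\to0 .
$$
Now apply (3).

(b) Put $\varpi=\xi-\eta$. Then
$$
\frac{dr}{dt}=\frac\varpi E,\quad \varpi^2=E^2-\frac{e^{2\gamma}}{r^2},\quad
\frac{d\varpi}{dt}=-\frac{\partial_r(e^{2\gamma}r^{-2})}{2E},\quad \frac{dE}{dt}=\frac{\partial_te^{2\gamma}}{2Er^2}.
$$
Assume as a bootstrap that $\eta_0/2\le E\le2\eta_0$. Then $r\ge c/\eta_0$. Also $|dr/dt|\ge\frac12$ for $r\ge C/\eta_0$, and $d\varpi/dt\ge c\eta_0^2$ for $r\le C/\eta_0$. So the ray turns exactly once, at $r=O(1/\eta_0)$, and $\int r^{-2}dt\le C\eta_0$.

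It follows that $E=\eta_0+O(1)$, which closes the bootstrap, and that $\int(1-|dr/dt|)\,dt=O(1/\eta_0)$. This last integral bounds the change of $v$ before the turn and the change of $u$ after it. ∎

### 3.3 Two operations on configurations

**Operation I.** Let $N>0$ be such that $-N$ lies below $\operatorname{supp}\Phi$ and below all ray positions $x$. Apply Lemma 5 with $T'=1/N$ and $A=0$ on $[0,T']$. Then $f^\triangle=0$. Denote the new data by $\tilde\Phi,\tilde x,\tilde p$, and put $z=(N-\tilde x)/N^2$. We claim that as $\ell\to\infty$,
$$
\tilde\Phi\to H_N(z):=-\mathbf 1_{z\ge0}\int J_0\big(2\sqrt{z(s+N)}\big)\Phi'(s)\,ds\quad\text{in }\|\cdot\|_*, \tag{6}
$$
and that the rays tend to $z=p^2(x+N)$, $\tilde p=1/(N^2p)$.

Up to a shift $o(1)$, we have $z=\mu^2/(X(u)+N)$ for $-c\le u<0$, and the two sides are comparable on the rest of the support. The ray statement is therefore Lemma 5(b). The Mehler–Heine formula $P_\ell(1-w^2/2\mu^2)\to J_0(w)$ holds locally uniformly on $\mathbb C$ [S, Theorem 8.1.1]. It gives $C^1$ convergence in (6) on bounded intervals of $z\ge0$. By (4) and (5), $\tilde\Phi$ and $z\partial_z\tilde\Phi$ are $O(z^{-j})$ for every $j$, uniformly in $\ell$. This proves (6).

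The formula $\int_0^\infty e^{-\nu z}J_0(2\sqrt{z\sigma})\,dz=\nu^{-1}e^{-\sigma/\nu}$ shows that the unitary Fourier transforms satisfy $|\hat H_N(\kappa)|=\kappa^{-2}|\hat\Phi(-1/\kappa)|$. Consequently, for $p_0>0$ and $\tilde p_0=1/(N^2p_0)$,
$$
\tilde p_0\int_{|p|\le\tilde p_0}|\hat{\tilde\Phi}|^2dp\ \longrightarrow\ \frac1{p_0}\int_{|p|\ge p_0}p^2|\hat\Phi|^2dp . \tag{7}
$$

**Operation II.** A *lens* is a profile $A^\sharp$ on $[0,T^\sharp]$, zero near $0$ and constant near $T^\sharp$, whose function $Y$ satisfies $Y(T^\sharp)\ge1$.

Apply Operation I with $N$ large, and smooth $\tilde\Phi$ while keeping its support in $\tilde x\le2N$. Then apply Lemma 5 with the continuation $A^\sharp(N^3t)$. We measure time in units of $N^{-3}$, which is harmless because the properties we shall prove are invariant under dilation.

For each $N$, the errors from the two shells and the smoothing can be made as small as we wish. Up to these errors, the new data vanish for $u<0$. For $u>0$ they come from solving across the triangle of the lens, with data $\Gamma_N(Y(v))$ on $u=0$, where
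$$
\Gamma_N(y)=H_N(N^{-1}-Ny).
$$
The rays enter this triangle at $Y(v)=N^{-2}-p^2(1+x/N)$, with $\eta/Y'=N/p$.

Put $S(y)=-2\sqrt{-y}$ for $y<0$. As $N\to\infty$,
$$
N^{-1/2}\Gamma_N'=\sum_\pm a_\pm e^{\pm iNS}+o(1)\quad\text{in }L^2((1+y^2)dy), \tag{8}
$$
where $a_\pm=0$ for $y>0$, and $|a_\pm(-p^2)|^2=|\hat\Phi(\pm p)|^2/(2p)$ for $p>0$.

To see this, note that $H_N'(z)=-\int J_0(2\sqrt{z(s+N)})\Phi(s)\,ds$ for $z>0$. At $y=-p^2$ the argument of $J_0$ is $2Np+sp+O(1/N)$. So $J_0(w)=\sqrt{2/(\pi w)}\cos(w-\pi/4)+O(w^{-3/2})$ gives (8) locally uniformly on $y<0$. For the tails, use $|J_0(w)|\le w^{-1/2}$ and integrate by parts with $zJ_0(2\sqrt{z\sigma})=-\partial_\sigma\sigma\partial_\sigma J_0(2\sqrt{z\sigma})$. This gives the uniformly integrable bound
$$
N^{-1/2}|\Gamma_N'(y)|\le C_j|y-N^{-2}|^{-1/4}\langle y\rangle^{-j},
$$
which proves (8).

Allow the lens to depend on $N$, with $T^\sharp$ and a Lipschitz bound fixed. Note that $Y'$ is comparable to $1+Y^2$. Approximate $a_\pm$ by functions compactly supported in $y<0$ and apply Lemma 6. With $y=Y(u)$, the output $F$ of Operation II satisfies
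$$
N^{-1/2}F_u=Y'\sum_\pm(\mp i)\,a_\pm(y)e^{\pm iNS(y)}+o(1)\ \text{ in }L^2(du),\qquad \int q|F|^2du=o(N). \tag{9}
$$
The output rays satisfy
$$
y=-p^2+O(1/N),\qquad \xi/Y'=NS'(y)+O(1). \tag{10}
$$
The constants in (10) depend on the lens only through $T^\sharp$ and the Lipschitz bound.

### 3.4 Proof of Proposition 4

Fix $0<\delta<1/(400\Lambda)$.

**Step 1.** *There are a configuration and $p_0>0$ such that*
$$
p>p_0\ \text{ for all rays},\qquad \frac1{p_0}\int_{|p|\ge p_0}p^2|\hat\Phi|^2dp<40\delta. \tag{11}
$$
This property is invariant under increasing affine changes of $x$.

Start from any configuration. Let $J\subset(-\infty,0)$ be a compact interval whose interior contains $-p^2$ for all rays. Write $|a|^2=|a_+|^2+|a_-|^2$. Choose, in this order:

- $y_1\in(-1,0)$, to the right of $J$, with $\int_{y_1}^0|a|^2<\delta$;
- a smooth function $\sigma$ with $\sigma=S$ on $(-\infty,y_1]$ and $\sigma'\ge1$ on $[y_1,1]$;
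- $c\in(0,1)$ with $c\sigma''\le(\sigma')^{3/2}$ on $(-\infty,1]$;
- $y_0<-1$, to the left of $J$, with $c^{-2}\int_{-\infty}^{y_0}y^2|a|^2<\delta$.

Let $\theta\in C_c^\infty(y_0,y_1)$ be a real function, to be chosen below, and put $\sigma_N=\sigma+\theta/N$.

We define a lens using the variable $\tau=-1/v$, in which $e^{2A^\sharp}=dY/d\tau$. Put $\tau_*=y_0+c|y_0|^{1/4}<0$ and $T^\sharp=-1/\tau_*$. Let $Y=\tau$ for $\tau\le y_0$. Then solve
$$
\frac{dY}{d\tau}=\frac{c}{(\tau_*-\tau)\sqrt{\sigma_N'(Y)}}
$$
until $Y=1$, which happens before $\tau_*$. Keep $A^\sharp$ constant afterwards. The function $A^\sharp$ is continuous, and on the middle interval
$$
2\frac{dA^\sharp}{d\tau}=\frac1{\tau_*-\tau}\Big(1-\frac{c\,\sigma_N''}{2(\sigma_N')^{3/2}}\Big).
$$
So for $N$ large (depending on $\theta$) this is a lens, with a Lipschitz bound independent of $\theta$.

Apply Operation II. The new coordinate has $dX/d\tau$ proportional to $e^{-2A^\sharp}(\tau_*-\tau)^{-2}$. After an affine normalization it is therefore $x=\sigma_N(y)$ on $[y_0,1]$, while $dy/dx=(\tau_*-y)^2/c^2\le y^2/c^2$ for $y\le y_0$.

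On $[y_0,y_1]$ we have $NS=Nx-\theta$. Thus (9) gives, for the new data $\Phi$,
$$
N^{-1/2}\Phi'=\sum_\pm b_\pm e^{\mp i\theta}e^{\pm iNx}+\varrho_N,\qquad \limsup_N\|\varrho_N\|_{L^2}^2\le4\delta .
$$
Here $b_\pm=\mp i\,\mathbf 1_{[y_0,y_1]}a_\pm/S'$ and $\theta$ are regarded as functions of $x=S(y)$. The functions $b_\pm$ are bounded and independent of $\theta$. Choose $D$ with $\int_{|\kappa|\ge D}|\hat b_\pm|^2<\delta$.

By (10), the new ray momenta are
$$
p=N-\theta'(y)/S'(y)+O(1),\qquad y\in J,
$$
where for large $N$ the bound on $O(1)$ is independent of $\theta$.

We now choose $\theta$. Take a smooth $\Theta$ with $\Theta'>0$ and $\Theta(s+2\pi)=\Theta(s)+2\pi$, which is very close to $2\pi\mathbb Z$ outside a very small part of each period. Put $\theta(y)=\Theta(-\omega y)$ on $J$, and cut it off in a very small neighbourhood of $J$. For $\omega$ large we obtain both
$$
\|b_\pm(e^{\mp i\theta}-1)\|_{L^2}^2<\delta\qquad\text{and}\qquad p>N+D\ \text{ for all rays and all large }N .
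$$
With $p_0=N+D$, the second quantity in (11) is at most $(6\sqrt\delta)^2+o(1)$. This proves Step 1.

**Step 2.** Apply Operation I. By (7) we obtain a configuration and a new $p_0$ such that
$$
p<p_0\ \text{ for all rays},\qquad p_0\int_{|p|\le p_0}|\hat\Phi|^2dp<40\delta .
$$

**Step 3.** Put $v_0=p_0^{-2}$. Choose a lens that is zero up to $v_0$, where $Y=-p_0^2$, then rises to a large height $b$, and then stays constant. Make the rise so short that it ends while $Y$ is still below $-p^2$ for all rays. End the lens when $Y=1$. For $b$ large, $T^\sharp\le2v_0$.

We have $Y'=y^2$ for $y\le-p_0^2$, and $Y'\le e^{2b}p_0^4$ afterwards. After the rise, also $Y'\ge e^{2b}p_0^4/4$. Apply Operation II with $N$ large. By (9) and (10),
$$
\mathcal E(F)/N\le2\|\Phi''\|_{L^2}^2+80\delta e^{2b}p_0^3+o(1),\qquad \xi>E_*:=Ne^{2b}p_0^3/4 .
$$
Choosing $b$ and then $N$ large gives $\mathcal E(F)\le400\delta E_*$. The rays arrive at values of $u$ beyond the rise, with $\eta=q_0/\xi=O(1/N)$. ∎

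## 4. Prolonging a collapse

A *stage* $(A,t_*,f)$ consists of:

- a profile $A$ on $(-\infty,t_*)$ that vanishes for $t\le0$ and equals $\mathrm{const}-\log(t_*-t)$ on a final interval, called the *collapse interval*;
- a function $f$ on $\{u<v<t_*\}$ of locally finite energy, with $f=0$ for $u\le-2$, $\|f\|_\gamma<\infty$, and $Pf=0$ for $v$ near $t_*$.

The *charge* of the stage is the constant value of $\mathcal Q$ near $t_*$.

In this section we fix a stage and translate $t_*$ to $0$. Fix $\varepsilon>0$, and any $\delta>0$ so small that $[-\delta,0)$ lies in the collapse interval and $Pf=0$ for $v\ge-\delta$. Let $\chi(u)$ be a smooth cutoff equal to $0$ for $u\le-\delta$ and to $1$ for $u\ge-\delta/2$. Let $\chi_1$ be a smooth cutoff equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$.

**Lemma 7 (gluing).** *There are a sequence $\lambda\to0$ and a nonempty open set $\mathcal O\subset\mathcal H$, whose elements have charge within $\varepsilon$ of that of the stage, with the following property. Take any bridge $\bar A$ and data $F$ on $v=T$ with $\Psi_F^-\in\mathcal O$. Continue $A|_{(-\infty,-\lambda]}$ by $\bar A(t/\lambda)+\mathrm{const}$, and put*
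$$
f_\lambda=\chi(u)\Psi_F(u/\lambda,v/\lambda)+(1-\chi(u))\chi_1(v/\lambda)f\qquad(v\le\lambda T).
$$
*Then $\limsup\|f_\lambda\|_\gamma\le\|f\|_\gamma+\varepsilon$ along the sequence.*

*Proof.* The Hermitian form $-i\int G_1'\bar G_2\,d\zeta$ is compact and nondegenerate on $\mathcal H$. So $\mathcal H$ has an orthonormal basis $G_j$ with
$$
-G_j''+i\kappa_jG_j'+UG_j=0,\qquad\kappa_j\in\mathbb R .
$$
The functions $|u|^{-i\kappa_j}G_j(\zeta)$ solve $Pf=0$ for $u\ge-\delta$.

By Lemma 2, the trace of $f$ on $u=-\delta$ lies in $\mathcal H$. Expand it in this basis. By (2) with $\alpha=|u|$ and $\beta=|v|$, the trace of $f$ on $\{v=-\lambda,\ u\ge-\delta\}$ is
$$
\sum_jc_j\lambda^{-i\kappa_j}e^{-i\kappa_j\zeta}G_j(\zeta).
$$
The series converges uniformly in $\lambda$, in the $\mathcal H$-norm restricted to $0<\zeta<\log(\delta/\lambda)$. Choose $\lambda\to0$ so that every phase $\lambda^{-i\kappa_j}$ converges. The traces then approach some $G_\infty\in\mathcal H$ in these restricted norms.

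Lemma 2 also shows that on $v=-\lambda$ we have $\int_{u\le-\delta}|f|^2du=O(\lambda)$, with $\int_{u\le-\delta}|f_u|^2du$ bounded. Hence $G_\infty$ has the charge of the stage. Let $\mathcal O$ be a ball of small radius $\varrho$ about $G_\infty$, and write $\Psi_\lambda=\Psi_F(\cdot/\lambda)$.

For $v\le-\lambda$,
$$
f_\lambda-f=\chi(\Psi_\lambda-f)-(1-\chi)(1-\chi_1)f .
$$
By (2), the weighted flux of $\Psi_\lambda-f$ through each line $u=\mathrm{const}\ge-\delta$ is at most $\varrho^2+o(1)$. Also $P(\chi(\Psi_\lambda-f))=\chi'\partial_v(\Psi_\lambda-f)$, and $e^{-2\gamma}=v^2/u^2$ on its support. So the first term has norm at most $C_\delta\varrho+o(1)$.

The second term is supported where $u\le-\delta/2$ and $-2\lambda\le v\le-\lambda$. There $e^{-2\gamma}\le C\lambda^2$, and the residual is $O(|f_v|+\lambda^{-1}|f_u|+\lambda^{-1}|f|)$. By Lemma 2, the norm of this term tends to zero.

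For $-\lambda\le v\le\lambda T$ we have $f_\lambda=\chi\Psi_\lambda$. By Lemma 3, the residual contributes $O(\lambda)$ to the squared norm. The other contribution is at most
$$
\tfrac43\iint_{u\ge-\delta/\lambda,\ -1\le v\le T}\lambda^2(v-u)^2q|\Psi_F|^2,
$$
which tends to zero by dominated convergence. ∎

Call a new stage a *prolongation* if it extends such an $f_\lambda$ and its profile, has end time $t_*'>t_*$, has norm at most $\|f\|_\gamma+3\varepsilon$, and changes the charge by at most $2\varepsilon$.

**Lemma 8 (waiting).** *For arbitrarily small $\lambda$ there is a prolongation with $A'=1/\lambda$ on an interval $I$ of length $\lambda^{-1/2}$, and $A'\le1/\lambda$ before $I$.*

*Proof.* Glue the trivial bridge, which ends at $-1$, using a fixed compactly supported $F\in\mathcal O$. Work in units of $\lambda$ and put $T=\lambda^{-3/2}$. Continue with $A'=1$ on $[-1,T]$ and $A'=1/(T+1-t)$ on $[T,T+1)$. Solve forwards from $F$ up to $v=T$.

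For $v\ge0$ use (2) with $\beta=1$ and $\alpha=\max(1,e^{-5(u+1)})$. The right side vanishes for $u\ge-1$, and is at most $(3-3\alpha)q|f|^2\le0$ otherwise. So the energies on all null lines are bounded independently of $T$.

Multiply the solution by a cutoff that equals $1$ for $v-u\le2\log T$ and $0$ for $v-u\ge2\log T+1$. Beyond $v=T$, solve forwards from the resulting trace. Where the cutoff varies, $e^{-2\gamma}\le CT^{-4}$. By Lemma 2 and scaling, the added squared norm is at most
$$
C\lambda^2(T\log^2T+\log^{11}T)+C\lambda^{-2}T^{-3}\longrightarrow0 .
$$
The change of charge tends to zero, because $q\ge cT^3$ on the part of $v=T$ affected by the cutoff. ∎

**Lemma 9 (delay).** *Let $b$ lie in the collapse interval, with $M_0(t_*-b)^2\le\frac12$. Let $\mathcal C$ be a compact subset of $\{(v,\xi,\eta):b<v<t_*,\ \xi,\eta>0\}$. For arbitrarily small $\lambda$ there is a prolongation with the following property. All $M$-rays with $|M|\le M_0$ that start on $u=b$ with data in $\mathcal C$ exist for affine time $1$. During that time they stay in a fixed compact subset of $\{u<v<t_*',\ \xi,\eta>0\}$.*

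*Proof.* Recall that $t_*=0$. In the collapse, (1) gives $\frac d{ds}(|u|\xi+|v|\eta)=-M$. So $|u|\xi$ and $|v|\eta$ are bounded for $s\le1$. Their product is comparable to $U(\zeta)$. Hence the rays that reach $v=-\lambda$ by time $1$ do so with rescaled data in a compact set $K$ independent of $\lambda$.

Apply Proposition 4 to $\mathcal O$, $K$ and a large $\Lambda$, and glue the resulting bridge. Define $R$ by
$$
\lambda^2R^3E_*=96 .
$$
Then $R\to\infty$ and $\lambda R\to0$ as $\lambda\to0$. In units of $\lambda$, continue with $A'=0$ on $[T,R]$ and $A'=1/(2R-t)$ on $[R,2R)$. Solve forwards from $F$.

The energy does not increase on $[T,R]$. By this and Lemma 2 at scale $R$, the added squared norm is at most $C\lambda^2R^3\mathcal E(F)\le96C/\Lambda$ for large $R$, with $C$ absolute. This is less than $\varepsilon^2$ if $\Lambda$ was chosen large.

Since $t_*'=2\lambda R\to0$, the condition $|M|r^2\le\frac12$ holds throughout. The rescaled mass parameter $\lambda^2M$ tends to zero, so the strict conclusions of Proposition 4 hold for our $M$-rays.

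After $v=T$, the momentum $\xi$ increases while $u\le R$, and $\eta$ decreases while $v\le R$. Thus $du/dv<1/10$ up to $v=R$, where consequently $u\le R/4$. For $v\ge R$ and $u\le R/2$, in rescaled variables,
$$
ds=\frac{(v-u)^2\,\xi\,du}{2(1+\lambda^2Mr^2)}\ge\frac{R^2E_*}{12}\,du .
$$
Reaching $u=R/2$ therefore takes unscaled affine time at least $\lambda^2R^3E_*/48=2$.

In the same region $\dot\xi$ is bounded, and $R^2(2R-v)^{-2}\dot v=2\xi$. So $v$ stays uniformly below $2R$ during the time considered. The bounds on $E$ in Section 2 then give the required compactness. ∎

## 5. From dust to vacuum

For a profile $A$ put $B(t)=C_0\big(1+\operatorname{ess\,sup}_{(-\infty,t]}A'\big)$, where $C_0$ is a sufficiently large absolute constant.

**Lemma 10.** *Let $A$ be a profile on $\mathbb R$ vanishing for $t\le0$. There are $h_{i,j}\in C_c^\infty(i,i+1)$, for $i\ge0$ and $j\ge1$, such that every choice $h=\sum_ih_{i,j(i)}$ gives*
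$$
|\psi|\le1,\qquad \gamma_v=(v-u)\psi_v^2\le B(v),\qquad-\gamma_u=(v-u)\psi_u^2\le B(u). \tag{12}
$$
*Fix a triangle $a\le u\le v\le b$, and let the finitely many indices $j(i)$ that affect it tend to infinity. Then:*

*(a) $\psi\to0$ and $\gamma\to\gamma_A$ uniformly on the triangle.*

*(b) Consider geodesic segments of bounded affine length, with $L=1$ and bounded $(m,k)$, that stay in a fixed compact subset of $\{r,\xi,\eta>0\}$ over the triangle. Their coordinates $(u,v,\xi,\eta)$ subconverge uniformly to a solution of (1) in the dust model.*

*Proof.* By one-sided mollification and cutoff, choose $0\le a_{i,j}\in C_c^\infty(i,i+1)$ with $a_{i,j}^2(t)\le\operatorname{ess\,sup}_{(-\infty,t]}A'$ and $a_{i,j}^2\to A'$ almost everywhere on $(i,i+1)$.

For one such function $a$, take $h=\sqrt{2/(\pi\omega)}\,a(t)\sin\omega t$. Then $\psi=O(\omega^{-1/2})$. With $d=v-u$,
$$
\sqrt d\,\psi_v=\int_0^dh'(v-s)\sqrt{1-s/d}\,\frac{ds}{\sqrt s}
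=\sqrt{\frac2\pi}\,a(v)\int_0^{\omega d}\cos(\omega v-s)\sqrt{1-\frac s{\omega d}}\,\frac{ds}{\sqrt s}+O_a(\omega^{-1/2}).
$$
The error is uniform in $(u,v)$, because $(a(v-s)-a(v))s^{-1/2}\sqrt{1-s/d}$ has uniformly bounded variation.

The last integral is bounded by an absolute constant, and equals $\sqrt\pi\cos(\omega v-\pi/4)+o(1)$ as $\omega d\to\infty$. The computation for $\psi_u$ is symmetric. Hence, uniformly for $d\ge1/j$ as $\omega\to\infty$,
$$
\sqrt d\,\psi_v=\sqrt2\,a(v)\cos(\omega v-\tfrac\pi4)+o(1),\qquad
\sqrt d\,\psi_u=\sqrt2\,a(u)\cos(\omega u+\tfrac\pi4)+o(1).
$$
Choose $\omega=\omega_{i,j}$ so large that $|\psi|$ and all these errors are at most $2^{-i-1}/j$. Increase it further so that, as $j\to\infty$, the two main terms tend weak-$*$ to $0$ and their squares tend weak-$*$ to $A'\mathbf 1_{(i,i+1)}$.

Main terms with different $i$ have disjoint supports, which gives (12). Integrating $\gamma_v$ from the axis gives (a).

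For (b), the right sides of (1) are bounded, so Arzelà–Ascoli applies. Write the equation for $\xi$ as an integral in $u$, and the equation for $\eta$ as an integral in $v$. This is possible because $\dot u$ and $\dot v$ are bounded below. Up to a uniform $o(1)$, each oscillating term is a weak-$*$ convergent function of the integration variable times a uniformly convergent factor. So the equations pass to the limit. ∎

The next bound is uniform over the vacuum approximations. It allows us to construct $A$ before choosing $h$.

**Lemma 11.** *Let $A$ be the profile of a stage, let $b$ lie in its collapse interval, and let $n\ge1$. There are $v_1\in(b,t_*)$ and $C$ with the following property. Suppose a metric from Section 1 satisfies (12) for $v\le v_1$, and $\gamma(b,v)\ge A(v)-A(b)-1$ for $b\le v\le v_1$. Consider a geodesic segment in $\{u\le b\}$ of affine length at most $n$, with*
$$
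L=1,\qquad v(0)\le b,\qquad |m|,|k|,|\xi(0)|,|\eta(0)|\le n .
$$
*Along it, $v<v_1$ and $|\xi|+|\eta|+1/r\le C$.*

*Proof.* First suppose the segment lies in $\{v\le v'\}$, where $v'<t_*$ and (12) holds. We claim that $|\xi|+|\eta|+1/r\le C(v')$.

By (1), $E=\xi+\eta=W\dot t$ satisfies $|\dot E|\le C(1+r^{-2})$, and $\dot E=0$ where $v\le0$. For $r$ below a fixed $r_0\le1$, the function $W$ is comparable to $1$, and $E^2\ge4Z\ge c/r^2$. On an interval where $|E|\ge1$, the time $t$ is therefore monotone and
$$
\big|d\log|E|\big|\le C\,ds+C\,\mathbf 1_{\{-1\le t\le v'\}}|dt| .
$$
This bounds $E$, hence $1/r$, hence $\dot\xi$ and $\dot\eta$. The claim follows.

Now put $b'=(b+t_*)/2$. On $\{u\le b,\ v\ge b'\}$, equation (1), the hypotheses, and $\gamma_u\le0$ give
$$
|\dot\xi|\le C_1,\qquad W\ge c(t_*-v)^{-2},
$$
with constants independent of $v_1$. Since $W\dot v=2\xi$, a bound on $|\xi|$ during an excursion into $\{v>b'\}$ bounds $(t_*-v)^{-1}$ on that excursion.

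An excursion that returns to $v=b'$ contains a zero of $\xi$, so $|\xi|\le nC_1$ on it. All such excursions therefore lie in $\{v\le v_0\}$ for a fixed $v_0<t_*$. By the claim, $|\xi|\le C(v_0)+nC_1$ on a final unfinished excursion. That excursion therefore lies in $\{v\le v_0'\}$ for a fixed $v_0'\in[v_0,t_*)$.

Choose $v_1\in(v_0',t_*)$. Applying the argument up to a first time with $v=v_1$ shows that there is no such time. The claim with $v'=v_1$ finishes the proof. ∎

## 6. Proof of the Theorem

### The profile and the function

Start with $A=0$ for $t\le0$ and $A=-\log(1-t)$ on $[0,1)$. Take $F\in C_c^\infty(-2,-1)$ of charge $1$ on $v=0$ and solve forwards. Extend to $v<0$ as $F(u)$ times a cutoff supported in $v>-\frac12$. By Lemma 2 this is a stage.

For $n=1,2,\dots$ do the following.

1. Choose $b_n$ in the current collapse interval with $t_*-b_n\le1/(10n)$. Take $v_1$ and $C$ from Lemma 11, and put
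$$
\mathcal C_n=\{b_n+2/C\le v\le v_1,\ \ C^{-1}\le\xi,\eta\le C\}.
$$
2. Apply Lemma 9 with $b_n$, $\mathcal C_n$ and $M_0=2n^2$. Take $\lambda$ so small that $A$ is unchanged up to $v_1$.
3. Apply Lemma 8 with $\lambda=\lambda_n\le n^{-2}$, so small that $A$ is unchanged near the compact set provided by Lemma 9. Call the waiting interval $I_n$.

Choose the tolerances $\varepsilon$ with sum at most $\frac14$. At each step, choose $\delta\le1$ so that $t_*-\delta$ exceeds the previous end time.

We have $I_n\subset[b_n,b_{n+1}]$, so $b_n\to\infty$. The construction stabilizes on bounded sets. It yields a profile $A$ on $\mathbb R$ and a function $f$ of locally finite energy, with $f=0$ for $u\le-2$ and $\|f\|_{\gamma_A}<\infty$. The charge is at least $\frac12$ on each of the lines $v=t_*-\delta$.

Each step makes $f$ vanish on $\{u\le t_*-\delta,\ v\ge t_*\}$, and later steps preserve this. So $f$ has bounded support in each strip $i\le u\le i+1$.

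### The metric

Choose the indices $j(i)$ in Lemma 10 so that, for all $n\ge1$ and all integers $i\ge-2$:

- **(R1)** $\gamma\ge\gamma_A-1$ on the triangle $b_n\le u\le v\le b_{n+1}$.
- **(R2)** Geodesics with $L=1$ and $|m|,|k|\le n$ that start on $u=b_n$ with data in $\mathcal C_n$ stay in $\{v<b_{n+1}\}$ for affine time $1$.
- **(R3)** The strip $i\le u\le i+1$ contributes to $\|f\|_\gamma^2$ at most $2^{-i}$ more than it contributes to $\|f\|_{\gamma_A}^2$.

Each requirement holds once finitely many indices are large enough. For (R1) this is Lemma 10(a). For (R2), stop the geodesics when they first leave a slightly larger compact neighbourhood of the set in Lemma 9. By Lemma 10(b), for large indices they cannot leave it within time $1$. For (R3), the difference of the two potentials $q$ tends to zero pointwise, and is $O(1/r)$ on the support by (12). Since $f/r\in L^2$ there, dominated convergence applies.

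Each index occurs in only finitely many requirements, so all of them can be met simultaneously. By (R3) and Lemma 1, **conclusion 4 holds**.

### Completeness

Let a geodesic, of any causal character and either orientation, be defined on $[0,s_*)$ with $s_*<\infty$. We show that its position and velocity are bounded, so that it extends.

**Case $L\ne0$.** After rescaling the parameter and reflecting $\varphi$, we may assume $L=1$. For all large $n$, Lemma 11 applies, by (12) and (R1), up to the first time at which $u=b_n$.

Suppose the geodesic reaches $u=b_n$. At the first such time $\eta\ge0$ and $v-u\le1/(10n)$, so $\xi\eta=Z\ge1$. Its data therefore lie in $\mathcal C_n$. By (R2), it needs affine time at least $1$ to go on to $u=b_{n+1}$.

Since $s_*<\infty$, the geodesic stays in $\{u<b_n\}$ for some large $n$. Lemma 11 then bounds $\xi$, $\eta$ and $1/r$. As $W\ge e^{-2}$ and $|\psi|\le1$, all velocities and positions are bounded.

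**Case $L=0$.** After a rotation, the geodesic lies in the totally geodesic hypersurface $x_2=0$, where $r=|x_1|$. Put $\varpi=W\dot x_1$. By (1),
$$
|\dot\varpi|\le C(|\gamma_r|+|\psi_r|),\qquad |\dot t|\le|\dot x_1|+C. \tag{13}
$$
Constants below may depend on the geodesic, but not on $n$. Write $\lambda=\lambda_n$.

As long as $v\le\sup I_n$, (12) gives $|\dot\varpi|\le C(\lambda^{-1}+(\lambda r)^{-1/2})$, and $W\le C$ for $r\le\lambda$. Divide the affine interval into $O(1/\lambda)$ pieces of length at most $\lambda$.

On a subinterval of a piece where $|\varpi|\ge1$, the coordinate $x_1$ is monotone, and $|\dot x_1|\ge c$ when $r\le\lambda$. So $\int|\dot\varpi|\,ds\le C$ on that subinterval. Thus $\max(|\varpi|,1)$ oscillates by at most $C$ on each piece, and
$$
|\varpi|\le C/\lambda\qquad\text{as long as }v\le\sup I_n. \tag{14}
$$
Moreover, on each piece either $|\varpi|\le C$ or $x_1$ is monotone.

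Suppose $v$ is unbounded above. For large $n$ the geodesic must then cross the range $\inf I_n+1\le v\le\sup I_n$. Consider a crossing that ends when $v$ first reaches $\sup I_n$. During it, (R1) and $\gamma_u\le0$ give
$$
\gamma\ge\min(2r,1)/\lambda-1 .
$$
By (14), $|\dot x_1|\le C$ wherever $r\ge\lambda\log(1/\lambda)$. So the variation of $x_1$ on each piece of the crossing is at most $C\lambda\log(1/\lambda)$. Summing over the pieces and using (13) gives
$$
\lambda_n^{-1/2}-1\le C\log(1/\lambda_n),
$$
which is false for large $n$.

Hence $v$ is bounded above. Then (13) and (14), for one fixed large $n$, bound all velocities and positions.

This proves **conclusion 3** and completes the proof of the Theorem. ∎

## References

[B] G. A. Burnett, The high-frequency limit in general relativity, *J. Math. Phys.* 30 (1989).

[C] H. Cairo, On the causality of gravitational pp-wave spacetimes: A null version of Anderson's rigidity theorem, arXiv:2610.03749.

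[DS] J. Dereziński, D. Siemssen, Feynman propagators on static spacetimes, *Rev. Math. Phys.* 30 (2018).

[ER] A. Einstein, N. Rosen, On gravitational waves, *J. Franklin Inst.* 223 (1937).

[H] L. Hörmander, A remark on the characteristic Cauchy problem, *J. Funct. Anal.* 93 (1990).

[HL] C. Huneau, J. Luk, High-frequency backreaction for the Einstein equations under polarized U(1) symmetry, arXiv:1706.09501.

[JMS] Q. Jia, M. Molodyk, E. Sussman, The essential self-adjointness of the wave operator on radiative spacetimes, *Commun. Math. Phys.* 407 (2026), 36.

[K] W. Kamiński, Non-self-adjointness of the Klein–Gordon operator on a globally hyperbolic and geodesically complete manifold. An example, arXiv:1904.03691.

[NT1] S. Nakamura, K. Taira, Essential self-adjointness of real principal type operators, *Ann. H. Lebesgue* 4 (2021).

[NT2] S. Nakamura, K. Taira, Essential self-adjointness of Klein–Gordon type operators on asymptotically static, Cauchy-compact spacetimes, *Commun. Math. Phys.* 398 (2023).

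[P] R. Penrose, A remarkable property of plane waves in general relativity, *Rev. Mod. Phys.* 37 (1965).

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.

[S] G. Szegő, *Orthogonal Polynomials*, 4th ed., AMS, 1975.

[SW] S. J. Szybka, M. J. Wyrębowski, Backreaction for Einstein–Rosen waves coupled to a massless scalar field, *Phys. Rev. D* 94 (2016).

[V] A. Vasy, Essential self-adjointness of the wave operator and the limiting absorption principle on Lorentzian scattering spaces, arXiv:1712.09650.

[WZ] M. Wrochna, R. Zeitoun, The wave resolvent for compactly supported perturbations of static spacetimes, arXiv:2204.08767.
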